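\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}

\def\field{{\mathbb K}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\diam}{diam}

\title{Diameters and integrality for postcritically bounded polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Overview}

A polynomial with bounded critical orbits is confined to a small part of
parameter space. Epstein \cite{E} identified that part exactly for $p$-adic
valuations, in degrees which are powers of $p$. This note gives a simpler proof
of his theorem.

Fix an integer $d\geq 2$ and a field $\field$ of characteristic zero. For
${\bf a}=(a_1,\ldots,a_{d-1})\in\field^{d-1}$ and $b\in\field$, let
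$F=F_{{\bf a},b}$ be the monic polynomial specified by
$$F'(z)=d\prod_{i=1}^{d-1}(z-a_i),\qquad F(\bar{\bf a})=b,\qquad
\mbox{where }\;\bar{\bf a}=\frac{a_1+\cdots+a_{d-1}}{d-1}.$$
We write $F^n$ for its $n$-th iterate, and collect the critical points together
with all their images in the set
$$P=\{F^n(a_i):\; n\geq 0,\; 1\leq i\leq d-1\}.$$

Let $p$ be a prime, and let $\nu:\field\to\R\cup\{\infty\}$ be a valuation whose
restriction to $\Q$ is the $p$-adic valuation $\nu_p$. The field need not be
complete or algebraically closed. We use the absolute value $|x|=p^{-\nu(x)}$.
Elements of $\OO=\{x\in\field:|x|\leq 1\}$, and vectors with entries in $\OO$,
are called $\nu$-{\em integral}. The polynomial $F$ is {\em postcritically
bounded} when $\sup_{x\in P}|x|<\infty$, or equivalently, when $\nu$ is bounded
below on each critical orbit.

\begin{theorem}[Epstein] \label{integral}
Let $d$ be a power of $p$, and let $\bar{\bf a}$ be $\nu$-integral. The
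following conditions are equivalent:
\begin{itemize}
\item $F_{{\bf a},b}$ is postcritically bounded,
\item ${\bf a}$ and $b$ are $\nu$-integral.
\end{itemize}
\end{theorem}

Both implications come from one rule: every bounded set $S$ containing the
critical points satisfies
$$\diam F(S)=(\diam S)^d.$$
Since $P$ is mapped into itself, its diameter is either infinite or at most $1$.

The theorem has two consequences for rigidity, also due to Epstein. For integers
$0\leq m_i<n_i$, let $V_i^{\bf m,n}$ be the locus cut out of the hyperplane
$\bar{\bf a}=0$ by the equation $F^{m_i}(a_i)=F^{n_i}(a_i)$, and put
$V^{\bf m,n}=V_1^{\bf m,n}\cap\cdots\cap V_{d-1}^{\bf m,n}$. These loci are
defined over $\Q$.

\begin{corollary} \label{finite}
In prime power degree, $V^{\bf m,n}$ has finitely many points, and their
coordinates are algebraic numbers.
\end{corollary}

\noindent{\bf Proof: } We argue as in \cite{E}. If $V^{\bf m,n}$ had positive
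dimension, some coordinate would take all but finitely many values of
$\overline{\Q}$ on its $\overline{\Q}$-points, among them $p^{-N}$ for large
$N$. But $P$ is finite at each such point, so this contradicts
Theorem~\ref{integral} for any extension of $\nu_p$ to $\overline{\Q}$. Hence
$V^{\bf m,n}$ is finite, and since it is defined over $\Q$ its points are
algebraic. $\Box$

\begin{corollary} \label{simple}
In prime power degree, every point of $V^{\bf 0,n}$ is simple: at such a point
the hypersurfaces $V_i^{\bf 0,n}$ are reduced and smooth, and they meet
transversally.
\end{corollary}

Several proofs of integrality are in the literature. The original one \cite{E}
combines an escape estimate with a congruence for the barycenter of the critical
values, which is obtained from the valuations of multinomial coefficients.
Silverman \cite{S} handled postcritically finite cubics by means of resultants.
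Benedetto, Ingram, Jones and Levy \cite{BIJL} observed that Newton polygons
recover, and slightly extend, the resulting statement on potential good
reduction. Proofs by Newton polygons are also given by Anderson
\cite[Proposition~4.2]{A} and Feiner \cite[Lemma~9]{F}.

Anderson's is the simplest earlier proof that we know, and the closest to ours.
It takes only a paragraph, and concerns monic polynomials $f$ over $\C_p$ with
$f(0)=0$. Comparing the Newton polygons of $f$ and $f'$ shows that the largest
critical point $c$ is larger than every root. Thus $|f(c)|=|c|^d$, and if
$|c|>1$ then an escape estimate shows that the orbit of $c$ is unbounded. To
reach Theorem~\ref{integral} along this route, one must also extend $\nu$ to a
field containing a fixed point and its preimages, conjugate, and then use the
barycenter to return to ${\bf a}$ and $b$. A fixed point need not be available
in $\field$, as $z^2-1$ over $\Q_2$ shows.

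Our proof keeps the step involving the barycenter, and the arithmetic fact
behind the comparison of polygons, namely that $\nu_p(d/k)\geq 1$ for $0<k<d$.
It dispenses with the Newton polygons, the escape estimate, the fixed point, the
extension of the valuation and the conjugation. Its only tools are the
integration of a polynomial and the ultrametric inequality.

Some hypothesis on the degree is needed, as the examples in \cite{E} show.
Indeed, whenever the prime-to-$p$ part of $d$ exceeds $p$, the proof of
\cite[Proposition~5.1]{A} exhibits a monic polynomial of degree $d$ for which
$P$ is finite and has diameter greater than $1$.

\subsection*{Acknowledgments}
The idea of integrating $F'$ and exploiting the factors $d/k$ is Epstein's. For
disks, it is standard to read off the radius of the image from a Taylor
expansion (see \cite[Proposition~2.1]{A}), and Benedetto \cite{B} used the
smallest disk containing the filled Julia set to detect potential good
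reduction. What we add is the diameter rule for arbitrary sets containing the
critical points, and its application to $P$. The proof of Corollary~\ref{simple}
uses Gleason's device of reducing a derivative modulo $p$, as extended to
several parameters in \cite{E}.

\section{Integrality}

Given $x,y\in\field$, let $s_j$ be the $j$-th elementary symmetric function of
the differences $y-a_1,\ldots,y-a_{d-1}$, with $s_0=1$. Then
$$F'(y+t)=d\prod_{i=1}^{d-1}(t+y-a_i)=d\sum_{k=1}^{d}s_{d-k}\,t^{k-1},$$
and formal integration from $t=0$ to $t=x-y$ gives
\begin{equation} \label{taylor}
F(x)-F(y)=(x-y)^d+\sum_{k=1}^{d-1}\frac{d}{k}\,s_{d-k}\,(x-y)^k.
\end{equation}
For nonempty $S\subseteq\field$ we write $\diam S=\sup_{x,y\in S}|x-y|$.

\begin{lemma} \label{rule}
Let $d$ be a power of $p$. If $S\subseteq\field$ is bounded and contains
$a_1,\ldots,a_{d-1}$, then $\diam F(S)=(\diam S)^d$.
\end{lemma}

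\noindent{\bf Proof: } Put $\delta=\diam S$ and take $x,y\in S$. The differences
$x-y$ and $y-a_i$ have absolute value at most $\delta$, so
$|s_{d-k}(x-y)^k|\leq\delta^d$. For $0<k<d$ the prime power $d$ does not divide
$k$, so $|d/k|\leq 1/p$. Therefore (\ref{taylor}) yields
$$\left|F(x)-F(y)-(x-y)^d\right|\leq\delta^d/p.$$
Applying the ultrametric inequality and taking suprema over $x,y\in S$, we get
$$\diam F(S)\;\leq\;\delta^d\;\leq\;\max\left(\diam F(S),\;\delta^d/p\right).$$
Since $\delta^d/p<\delta^d$ unless $\delta=0$, it follows that
$\diam F(S)=\delta^d$. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{integral}: } Suppose that $P$ is bounded. As
$F(P)\subseteq P$, Lemma~\ref{rule} gives $(\diam P)^d\leq\diam P$, so
$\diam P\leq 1$. Because $|d-1|=1$, every $x\in P$ satisfies
$$x=\bar{\bf a}+\frac{1}{d-1}\sum_{i=1}^{d-1}(x-a_i)\in\OO.$$
In particular, ${\bf a}$ and $F(a_1)$ are $\nu$-integral. Lemma~\ref{rule} now
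applies to $S=\OO$, and gives $\diam F(\OO)=1$. Both $b=F(\bar{\bf a})$ and
$F(a_1)$ lie in $F(\OO)$, so $b$ is $\nu$-integral too.

Suppose conversely that ${\bf a}$ and $b$ are $\nu$-integral. Again $F(\OO)$ has
diameter $1$, and it contains the point $b$ of $\OO$. Hence
$F(\OO)\subseteq\OO$, and so $P\subseteq\OO$. $\Box$

\section{Simplicity}

In \cite{E}, transversality is proved in an auxiliary family of polynomials
fixing $0$, and then transported to the hyperplane $\bar{\bf a}=0$. Here too the
fixed point can be avoided.

Let $d$ be a power of $p$, regard $a_1,\ldots,a_{d-1},b$ as indeterminates, and
set $R=\Z_{(p)}[a_1,\ldots,a_{d-1},b]$, where $\Z_{(p)}$ is the ring of
$\nu_p$-integral rationals. Note that $\bar{\bf a}\in R$. Identity
(\ref{taylor}) holds over the fraction field of $R$, and with $y=\bar{\bf a}$ it
shows that
$$F(w)\in b+(w-\bar{\bf a})^d+pR\qquad\mbox{for every } w\in R.$$
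Thus $F(R)\subseteq R$. Moreover, since $p$ divides $d$, the gradient with
respect to $(a_1,\ldots,a_{d-1},b)$ satisfies
\begin{equation} \label{gradient}
\nabla\bigl(F(w)\bigr)\equiv(0,\ldots,0,1)\pmod{pR}
\qquad\mbox{for every } w\in R.
\end{equation}

\bigskip
\noindent{\bf Proof of Corollary \ref{simple}: } The locus $V^{\bf 0,n}$ is
defined by the $d$ elements
$$a_1-F^{n_1}(a_1),\quad\ldots,\quad a_{d-1}-F^{n_{d-1}}(a_{d-1}),\quad
a_1+\cdots+a_{d-1}$$
of $R$. By (\ref{gradient}) with $w=F^{n_i-1}(a_i)$, their Jacobian matrix is
congruent modulo $pR$ to
$$\left(\begin{array}{cccr}
1 & & 0 & -1\\
 & \ddots & & \vdots\\
0 & & 1 & -1\\
1 & \cdots & 1 & 0
\end{array}\right).$$
Subtracting the other rows from the last shows that this matrix has determinant
$d-1$, so the Jacobian determinant $J$ lies in $-1+pR$.

Fix an extension $\nu$ of $\nu_p$ to $\overline{\Q}$. Every point of
$V^{\bf 0,n}$ is algebraic by Corollary~\ref{finite}, and $\nu$-integral by
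Theorem~\ref{integral}, so $|J|=1$ there. The $d$ defining polynomials therefore
have linearly independent gradients at that point, which is the assertion.
$\Box$

\end{document}
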